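\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\kk{\Bbbk}
\def\cI{{\mathcal I}}
\def\cO{{\mathcal O}}
\def\fa{{\mathfrak a}}
\def\fm{{\mathfrak m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Zak's conjecture for toric varieties]{On Zak's vanishing conjecture \\ for toric varieties of small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Peskine, Van de Ven and Zak predicts that a projective variety $X$ of dimension $d$ and codimension $c\geq 2$ satisfies $H^i(\cI_X(j))=0$ when $i\geq1$, $j\geq 0$ and $(i+j)(c-1)<d$. We settle it for toric varieties, which need not be normal. For $i=1$, where it concerns $j$-normality, it holds with arbitrary singularities and is tight up to a factor $(\log j)^2$. For $i\geq2$, it holds under Serre's condition $(S_i)$ and fails in general. We also prove that a normal toric variety with $d\geq\binom{c+1}{2}$ is projectively normal.
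\end{abstract}
\maketitle

\section*{Introduction}

Hartshorne \cite{Har} predicted that a smooth projective variety behaves like a complete intersection when its codimension is small compared with its dimension. One way to test this is through the cohomology of the ideal sheaf. Let $X\subseteq\PP^{n-1}$ be an irreducible variety of dimension $d$ and codimension $c$ over an algebraically closed field $\kk$. It is \emph{$k$-normal} if every section of $\cO_X(k)$ is the restriction of a form of degree $k$. For $k\geq0$, this means that $H^1(\cI_X(k))=0$.

Zak proved that a smooth nondegenerate complex variety with $d>2(c-1)$ is $1$-normal \cite{Zak}. The conjectural extension of this theorem, due to Peskine and Van de Ven and to Zak, states for $c\geq2$ that
\begin{equation}\label{eqn:zak}
H^i(\PP^{n-1},\cI_X(j))=0\qquad\text{if } i\geq1,\ j\geq0 \text{ and } (i+j)(c-1)<d;
\end{equation}
see \cite{Sch,Bra}. In Zak's formulation, $X$ is allowed to be singular. The case $i=1$ is the \emph{$k$-normality conjecture}. Results on it for smooth varieties can be found in \cite{PLS,Ran,AO} when $c=2$, and in \cite{Bra} for larger $c$, under stronger numerical hypotheses and assuming that enough multisecant lines exist.

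This article concerns toric varieties, with no restriction on the characteristic of $\kk$. Let $A=(a_1\cdots a_n)$ be a $((d+1)\times n)$-integer matrix whose first row is $(1,\dots,1)$ and whose columns generate $\ZZ^{d+1}$. The ring
\[
R_A:=\kk[x_1,\dots,x_n]/\langle x^u-x^v\mid u,v\in\NN^n,\ Au=Av\rangle\cong\kk[\NN A]
\]
defines the \emph{toric variety} $X_A\subseteq\PP^{n-1}$, of dimension $d$ and codimension $c=n-d-1$. The closest earlier result that we know of is the bound $2^c-1$ for the projective dimension of $R_A$, due to Peeva and Sturmfels \cite{PS}. It yields the vanishing in \eqref{eqn:zak} when
\begin{equation}\label{eqn:PS}
d\geq 2^c-c-1+i,
\end{equation}
so it requires the dimension to be exponential in the codimension.

We prove the $k$-normality conjecture for every toric variety, see Theorem~\ref{thm:k-normal}. The conclusion persists in the boundary case $d=(k+1)(c-1)$, and the proof also applies to varieties with an action of a smaller torus, see Corollary~\ref{cor:torus}. For $i\geq2$, we prove \eqref{eqn:zak} whenever $X_A$ satisfies Serre's condition $(S_i)$. Thus the whole conjecture holds for locally Cohen--Macaulay toric varieties, see Theorem~\ref{thm:main}. A family of examples shows that the bound for $k$-normality is tight up to a factor $(\log k)^2$, see Theorem~\ref{thm:examples}, and that \eqref{eqn:zak} is false for every $i\geq2$ if the singularities are unrestricted, see Corollary~\ref{cor:cones}.

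The same examples show that \eqref{eqn:PS} cannot be improved if one asks for $k$-normality for all $k$ at once. For normal varieties, however, a quadratic bound suffices: if $X_A$ is normal and $d\geq\binom{c+1}{2}$, then it is projectively normal, see Theorem~\ref{thm:normal}. We do not know whether a linear bound suffices here; a very ample polytope of Bruns and Gubeladze \cite{BG} shows that $d>c$ does not. Our arguments depend on the torus action, and they do not resolve \eqref{eqn:zak} for general smooth varieties.

\section{A lower bound for the rank of a matrix}\label{sec:rank}

The goal of this section is Proposition~\ref{prop:rank}, which is the numerical input for Theorem~\ref{thm:k-normal}. The method of normalizing the rows and comparing the trace with the rank is due to Fan and Hoffman \cite{FH}. To reach the constant in \eqref{eqn:zak}, we combine it with an estimate for one positive eigenvalue, see Lemma~\ref{lem:perron}.

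Fix $n\geq2$ and $k>0$, and set $[n]:=\{1,\dots,n\}$. Let $U=(u_{jl})$ be a real $(n\times n)$-matrix such that, for all $j\in[n]$,
\begin{equation}\label{eqn:U}
u_{jj}=-N_j\leq-1,\qquad u_{jl}\geq0\ \text{ for } l\neq j,\qquad \sum_{l=1}^n u_{jl}=k.
\end{equation}
Let $Y=(y_{jl})$ be obtained from $U$ by dividing the $j$th row by $k+2N_j$. The $j$th row of $Y$ has diagonal entry $-\delta_j$, and its other entries are nonnegative with sum $1-\delta_j$, where
\[
\frac1{k+2}\leq\delta_j:=\frac{N_j}{k+2N_j}<\frac12.
\]
In particular, $Y$ has norm $1$ as an operator on $(\mathbb C^n,\|\cdot\|_\infty)$. We order the indices so that $\delta_1\geq\delta_2\geq\dots\geq\delta_n$.

We use the Perron--Frobenius theorem \cite[Section 8.3]{HJ} in the following form. If a real square matrix $M$ has nonnegative off-diagonal entries, and $Mv\geq\alpha v$ entrywise for a positive vector $v$, then $M$ has a real eigenvalue that is at least $\alpha$. This follows from the case of a nonnegative matrix by adding a multiple of the identity.

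\begin{lemma}\label{lem:perron}
The matrix $Y$ has a real eigenvalue $\rho\geq1-\delta_1-\delta_2>0$.
\end{lemma}
\begin{proof}
Set $\theta:=(1-\delta_1)/(1-\delta_2)\in(0,1]$ and $v:=(\theta,1,\dots,1)^t$. Then
\[
(Yv)_1=-\delta_1\theta+(1-\delta_1)=(1-\delta_1-\delta_2)\theta,
\]
while for $j\geq2$,
\[
(Yv)_j\geq-\delta_j+(1-\delta_j)\theta\geq-\delta_2+(1-\delta_2)\theta=1-\delta_1-\delta_2.
\]
Hence $Yv\geq(1-\delta_1-\delta_2)v$.
\end{proof}

\begin{prop}\label{prop:rank}
If $U$ satisfies \eqref{eqn:U} and has rank at most $c+1$ for an integer $c$, then
\[
n-2\leq(k+2)(c-1).
\]
The inequality is strict if $c\geq2$.
\end{prop}
\begin{proof}
Counted with multiplicity, $Y$ has at most $c+1$ nonzero eigenvalues. One of them is $\rho$, and all of them have modulus at most $1$. Therefore $\rho-\tr Y\leq c$, and Lemma~\ref{lem:perron} gives
\begin{equation}\label{eqn:trace}
1+\frac{n-2}{k+2}\leq 1+\sum_{j=3}^n\delta_j\leq\rho+\sum_{j=1}^n\delta_j=\rho-\tr Y\leq c.
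\end{equation}
This is the first statement.

Suppose that $c\geq2$ and that equality holds throughout \eqref{eqn:trace}. Then the nonzero eigenvalues of $Y$ are $\rho$, with multiplicity one, and $-1$, with multiplicity $c$. Call a nonempty set $C\subseteq[n]$ \emph{closed} if $y_{jl}=0$ for all $j\in C$ and $l\notin C$. The principal submatrix of $Y$ on a closed set has row sums $1-2\delta_j>0$, so it has a positive eigenvalue. Two disjoint closed sets would give two such diagonal blocks in a block triangular form of $Y$, which is impossible. Thus any two closed sets meet, and their intersection is again closed. It follows that some index $j_0$ lies in every closed set.

The powers of $Y$ are bounded, so the eigenvalue $-1$ is semisimple. Since $c\geq2$, there is a real vector $w\neq0$ with $Yw=-w$ and $w_{j_0}=0$. For each $j$,
\[
(1-\delta_j)|w_j|\leq\sum_{l\neq j}y_{jl}|w_l|.
\]
Consequently, the set of indices at which $|w_j|$ is maximal is closed. It does not contain $j_0$, a contradiction.
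\end{proof}

\section{Cohomology versus codimension}\label{sec:main}

\subsection{Holes and local cohomology}
Here we fix notation and attach a matrix as in \eqref{eqn:U} to any failure of $k$-normality, see Lemma~\ref{lem:rows}. For the relation between local cohomology and holes of affine semigroups, we refer to \cite{TH,Kat}.

Keep $A$, $d$ and $c=n-d-1$ as in the introduction. Grade $S:=\kk[x_1,\dots,x_n]$ by $\deg x_j:=a_j$, so that the first coordinate of the degree is the usual degree, and set $\fm:=\langle x_1,\dots,x_n\rangle$. Let $I\subseteq S$ be a $\ZZ^{d+1}$-graded prime ideal that contains no variable, let $R:=S/I$, and let $X\subseteq\PP^{n-1}$ be the variety of $I$. The main case is $R=R_A$. Inside the fraction field of $R$,
\[
\widetilde R:=\bigcap_{j=1}^nR[x_j^{-1}]=\bigoplus_{k\in\ZZ}H^0(X,\cO_X(k)),
\qquad\text{and}\qquad H^1_\fm(R)=\widetilde R/R.
\]
Thus $X$ is $k$-normal exactly when $\widetilde R_k=R_k$. More generally,
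\begin{equation}\label{eqn:comparison}
H^i(\PP^{n-1},\cI_X(j))\cong H^i_\fm(R)_j\qquad\text{for }1\leq i\leq n-2.
\end{equation}

For $G\subseteq[n]$, write $x_G:=\prod_{j\in G}x_j$ and $\ZZ A_G:=\sum_{j\in G}\ZZ a_j$. The localization $R_A[x_G^{-1}]$ has a basis of Laurent monomials $\chi^b$ indexed by $b\in\NN A+\ZZ A_G$. A \emph{hole} of $\NN A$ is an element of $(\ZZ^{d+1}\cap\RR_{\geq0}A)\setminus\NN A$. The ring $R_A$ is normal, that is, $X_A$ is \emph{projectively normal}, if and only if there are no holes.

\begin{lemma}\label{lem:rows}
If $X$ is not $k$-normal for some $k\geq1$, then there is an $(n\times n)$-matrix $U$ of rank at most $c+1$ that satisfies \eqref{eqn:U}.
\end{lemma}
\begin{proof}
Choose $f\in\widetilde R\setminus R$ that is homogeneous of some degree $b\in\ZZ^{d+1}$ with first coordinate $k$. For $j\in[n]$, let $N_j\geq1$ be minimal such that $x_j^{N_j}f\in R$, and lift this element to a polynomial $g_j\in S$ of degree $b+N_ja_j$. Since $R$ is a domain and $N_j$ is minimal, $g_j$ is not divisible by $x_j$. Hence it has a monomial $x^v$ with $v_j=0$, and $Av=b+N_ja_j$.

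Take the $j$th row of $U$ to be $u:=v-N_je_j$, where $e_j$ is the $j$th standard basis vector. Then $Au=b$, so the entries of $u$ add up to $k$, and \eqref{eqn:U} holds. All rows lie in the subspace $\{u\in\RR^n\mid Au\in\RR b\}$, which has dimension $c+1$.
\end{proof}

\subsection{Vanishing in the conjectured range}
We treat the case $i=1$ of \eqref{eqn:zak} in Theorem~\ref{thm:k-normal} and the case $i\geq2$ in Proposition~\ref{prop:higher}. The two are combined in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:k-normal}
Let $k\geq0$. If the toric variety $X_A$ has codimension $c\geq2$ and dimension
\[
d\geq(k+1)(c-1),
\]
then it is $k$-normal.
\end{theorem}
\begin{proof}
Every irreducible variety is $0$-normal. If $k\geq1$ and $X_A$ is not $k$-normal, then $n-2<(k+2)(c-1)$ by Lemma~\ref{lem:rows} and Proposition~\ref{prop:rank}. Since $n-2=d+(c-1)$, this says that $d<(k+1)(c-1)$.
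\end{proof}

Lemma~\ref{lem:rows} does not require a dense orbit, so the argument has a wider scope.

\begin{cor}\label{cor:torus}
Let $X\subseteq\PP^{n-1}$ be an irreducible nondegenerate variety that is stable under a $t$-dimensional subtorus of $\mathrm{PGL}_n$. If $k\geq1$ and $t>(k+1)(n-t-2)$, then $X$ is $k$-normal.
\end{cor}
\begin{proof}
We may assume that $n\geq2$. After diagonalizing the preimage of the torus in $\mathrm{GL}_n$, the ideal of $X$ is graded by a matrix $A$ as above with $d=t$ and $c=n-t-1$, and it contains no variable. If $X$ were not $k$-normal, Lemma~\ref{lem:rows} and Proposition~\ref{prop:rank} would give $t\leq(k+1)(n-t-2)$.
\end{proof}

For the higher cohomology, we obtain a vanishing statement that is independent of the twist.

\begin{prop}\label{prop:higher}
If $2\leq i\leq d-c$ and $X_A$ satisfies $(S_i)$, then $H^i_\fm(R_A)=0$.
\end{prop}
\begin{proof}
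Write $R:=R_A$, and set $\fa_W:=\langle x_l\mid l\notin W\rangle\subseteq R$ for $W\subseteq[n]$. Since $\dim R/\fa_W\leq|W|$, the height of $\fa_W$ is at least $d+1-|W|$. For nonempty $G\subseteq[n]$, the ring $R[x_G^{-1}]$ satisfies $(S_i)$, as it is a Laurent polynomial ring over the coordinate ring of an affine open subset of $X_A$. Therefore
\begin{equation}\label{eqn:grade}
H^p_{\fa_W}(R[x_G^{-1}])=0\qquad\text{if } G\neq\varnothing\text{ and } p<\min\{i,\ d+1-|W|\}.
\end{equation}

Fix $b\in\ZZ^{d+1}$. Suppose first that $\chi^b\in R[x_j^{-1}]$ for all $j$. In positive cohomological degrees, the degree $b$ part of the \v Cech complex of $R$ on $x_1,\dots,x_n$ then coincides with the augmented cochain complex of a simplex. That complex is exact and $i\geq2$, so $H^i_\fm(R)_b=0$.

Otherwise, choose a nonempty set $G$ that is maximal subject to $\chi^b\notin R[x_G^{-1}]$. Then $G\neq[n]$, and $\chi^b$ lies in $R[x_G^{-1}x_l^{-1}]$ for every $l\notin G$. It thus defines a nonzero class in $H^1_{\fa_G}(R[x_G^{-1}])$, and \eqref{eqn:grade} forces $|G|\geq d$. Write $[n]\setminus G=\{l_1,\dots,l_s\}$, where $s\leq c+1$, and set $W_r:=\{l_1,\dots,l_r\}$. For $1\leq r\leq s$, we have $\fa_{W_{r-1}}=\fa_{W_r}+\langle x_{l_r}\rangle$, so there is an exact sequence of graded modules
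\[
H^{i-1}_{\fa_{W_r}}(R[x_{l_r}^{-1}])\longrightarrow H^i_{\fa_{W_{r-1}}}(R)\longrightarrow H^i_{\fa_{W_r}}(R).
\]
Its first term vanishes by \eqref{eqn:grade}, because $d+1-r\geq d-c\geq i$. Hence $H^i_\fm(R)$ embeds in $H^i_{\fa_{W_s}}(R)$. The latter is computed by the \v Cech complex on the variables indexed by $G$. The degree $b$ part of this complex is zero, since $\chi^b\notin R[x_G^{-1}]$. Thus $H^i_\fm(R)_b=0$ in this case as well.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X_A$ be a toric variety of dimension $d$ and codimension $c\geq2$. If $i\geq1$, $j\geq0$, $(i+j)(c-1)<d$, and $X_A$ satisfies $(S_i)$, then
\[
H^i(\PP^{n-1},\cI_{X_A}(j))=0.
\]
In particular, \eqref{eqn:zak} holds for all $i$ if $X_A$ is locally Cohen--Macaulay.
\end{theorem}
\begin{proof}
For $i=1$, where the condition $(S_1)$ is automatic, this is Theorem~\ref{thm:k-normal}. Let $i\geq2$. By \eqref{eqn:comparison}, it suffices to show that $H^i_\fm(R_A)=0$. If $c\geq3$, then
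\[
d\geq i(c-1)+1=i+c+(i-1)(c-2)-1\geq i+c,
\]
and Proposition~\ref{prop:higher} applies. If $c=2$, then $i<d$. In this case $R_A$ has projective dimension at most $3$ over $S$ by \cite{PS}, so its depth is at least $n-3=d$.
\end{proof}

\subsection{The normal case}
We now show that a hole of least degree survives the inversion of all but quadratically many variables, see Lemma~\ref{lem:few}. This leads to a criterion for projective normality, see Theorem~\ref{thm:normal}.

We need two classical facts about a real vector space of dimension $e$, see \cite{DGK}. By Helly's theorem, a finite family of convex sets with empty intersection has a subfamily of at most $e+1$ sets with empty intersection. By Steinitz's theorem, a set of vectors that positively spans the space has a subset of at most $2e$ vectors that does so.

\begin{lemma}\label{lem:few}
Let $b$ be a hole of $\NN A$ whose first coordinate is minimal. Then there is a set $G\subseteq[n]$ with $|G|\geq n-c(c+3)/2$ such that the columns of $A$ indexed by $G$ are linearly independent and $b\notin\NN A+\ZZ A_G$.
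\end{lemma}
\begin{proof}
The polytope $\Pi:=\{u\in\RR^n_{\geq0}\mid Au=b\}$ is nonempty and has no integer points. Moreover,
\begin{equation}\label{eqn:small}
u_l<1\qquad\text{for all } u\in\Pi\text{ and } l\in[n].
\end{equation}
Indeed, if $u_l\geq1$, then $b-a_l\in\RR_{\geq0}A$. By minimality $b-a_l\in\NN A$, and so $b\in\NN A$, which is false.

Let $E\subseteq\{u\in\RR^n\mid Au=b\}$ be an affine subspace of dimension $e$ that meets $\Pi$, and let $\vec E$ be the parallel linear subspace. We claim that there is a set $J\subseteq[n]$ with $|J|\leq e(e+3)/2$ such that
\begin{enumerate}
\item[(a)] no integer point $u\in E$ has $u_j\geq0$ for all $j\in J$, and
\item[(b)] no nonzero vector $w\in\vec E$ has $w_j=0$ for all $j\in J$.
\end{enumerate}
We argue by induction on $e$. If $e=0$, take $J=\varnothing$. Now let $e\geq1$.

Suppose first that $\Pi\cap E$ is a single point $p$. Then no nonzero $w\in\vec E$ has $w_j\geq0$ for all $j$ with $p_j=0$. In other words, these coordinates positively span the dual of $\vec E$. By Steinitz's theorem, so do those in a subset $J$ with $|J|\leq2e\leq e(e+3)/2$. This gives (b). It also shows that $p$ is the only point of $E$ that is nonnegative on $J$, which gives (a).

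Suppose next that $\Pi\cap E$ has two distinct points. The line through them meets $\Pi$ in a segment, and at an endpoint of this segment some coordinate $u_l$ vanishes that is not constant on the line. Thus $E':=E\cap\{u_l=0\}$ has dimension $e-1$ and meets $\Pi$. Let $J'$ be the set provided by induction for $E'$.

By \eqref{eqn:small}, the convex sets $E\cap\{u_j\geq0\}$, for $j\in[n]$, and $E\cap\{u_l\geq1\}$ have no common point. By Helly's theorem, this is already true for at most $e+1$ of them. The last set must be among these, because $\Pi\cap E\neq\varnothing$. Hence there is a set $J_0$ with $|J_0|\leq e$ such that $u_l<1$ for every $u\in E$ that is nonnegative on $J_0$. Put $J:=J_0\cup\{l\}\cup J'$, so that
\[
|J|\leq e+1+\frac{(e-1)(e+2)}2=\frac{e(e+3)}2.
\]
An integer point of $E$ that is nonnegative on $J$ has $0\leq u_l<1$. It therefore lies in $E'$, contrary to the choice of $J'$. This proves (a). A vector of $\vec E$ that vanishes on $J$ is parallel to $E'$ and vanishes on $J'$, so it is zero. This proves (b), and with it the claim.

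Finally, apply the claim to $E=\{u\in\RR^n\mid Au=b\}$, which has dimension $c$, and set $G:=[n]\setminus J$. Then (a) says that $b\notin\NN A+\ZZ A_G$, and (b) is the required linear independence.
\end{proof}

\begin{theorem}\label{thm:normal}
If $R_A$ is not normal, then the non-normal locus of $\Spec R_A$ has codimension at most $\binom{c+1}2$. In particular, if $X_A$ is normal and
\[
d\geq\binom{c+1}{2},
\]
then $X_A$ is projectively normal.
\end{theorem}
\begin{proof}
Take $b$ and $G$ as in Lemma~\ref{lem:few}. The monomial $\chi^b$ is integral over $R_A$ and does not lie in $R_A[x_G^{-1}]$. Hence $\Spec R_A$ has a non-normal closed point at which $x_G$ does not vanish. Its orbit under $(\kk^*)^{d+1}$ consists of non-normal points. This orbit projects onto $(\kk^*)^G$, because the columns indexed by $G$ are independent. Its dimension is therefore at least
\[
|G|\geq d+1+c-\frac{c(c+3)}2=d+1-\binom{c+1}2,
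\]
which is the first statement. If $d\geq\binom{c+1}2$, this orbit is not the vertex of the cone, so $X_A$ is not normal.
\end{proof}

In the language of lattice polytopes, a very ample $d$-polytope with $n$ lattice points is normal as soon as $d\geq\binom{n-d}2$. This also answers, in small codimension, the question of whether normal toric varieties satisfy the Eisenbud--Goto bound, which is studied in \cite{Tra}.

\begin{cor}\label{cor:EG}
If $X_A$ is normal and nondegenerate and $d\geq\binom{c+1}2$, then $R_A$ is Cohen--Macaulay and $\reg R_A\leq\deg X_A-c$.
\end{cor}
\begin{proof}
The ring $R_A$ is normal by Theorem~\ref{thm:normal}, hence Cohen--Macaulay by \cite{Hoc}. The inequality holds for every nondegenerate variety with Cohen--Macaulay homogeneous coordinate ring \cite{EG}.
\end{proof}

\section{A family of examples close to the bound}\label{sec:examples}

In this section, we show that Theorem~\ref{thm:k-normal} is tight up to a logarithmic factor, see Theorem~\ref{thm:examples}, and that Theorem~\ref{thm:main} needs a hypothesis on the singularities when $i\geq2$, see Corollary~\ref{cor:cones}.

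\begin{theorem}\label{thm:examples}
For all integers $t\geq3$ and $m\geq1$, there is a nondegenerate toric variety of dimension $d=m(2^t-t-1)$ and codimension $c=m(t+1)-1$ that is not $k$-normal for $k=2^{t-1}(t-2)+t$. These numbers satisfy
\[
d>\frac{(k+1)(c-1)}{(\log_2(k+1))^2}.
\]
\end{theorem}

The construction starts from the $2^t$ inequalities that cut off the vertices of a cube, which form the standard extremal example for Doignon's theorem \cite{Doi}. We alter $t+1$ of them to obtain a saturated lattice, and then combine $m$ copies. For $F\subseteq[t]$, define linear forms in $(y,z)\in\ZZ\times\ZZ^t$ by
\[
\xi_F:=\sum_{i\in F}(y-z_i)+\sum_{i\notin F}z_i-y,
\qquad
\lambda_F:=\begin{cases}
\xi_F+z_1+\dots+z_t&\text{if } F=\varnothing,\\
\xi_F+(y-z_i)&\text{if } F=\{i\},\\
\xi_F&\text{if } |F|\geq2.
\end{cases}
\]

\begin{lemma}\label{lem:forms}
With $k$ as in Theorem~\ref{thm:examples}, the following hold.
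\begin{enumerate}
\item The sum of all the forms $\lambda_F$ is $ky$.
\item The forms $\lambda_F$ generate the group of integral linear forms on $\ZZ\times\ZZ^t$.
\item For every $z\in\ZZ^t$, there is a set $F$ with $\lambda_F(1,z)<0$.
\item If $z$ is the indicator vector of $T\subseteq[t]$, then $\lambda_F(1,z)\geq0$ for all $F\neq T$.
\end{enumerate}
\end{lemma}
\begin{proof}
The forms $\xi_F$ add up to $(2^{t-1}t-2^t)y$, and the additional terms add up to $ty$. This gives (1). Since $t\geq3$, the group generated by the $\lambda_F$ contains $\xi_{[t]}$ and the differences $\xi_{[t]}-\xi_{[t]\setminus\{i\}}=y-2z_i$. It therefore contains every $\xi_F$, hence every $y-z_i$, hence $z_1,\dots,z_t$ and $y$. This gives (2). For (3), take $F=\{i\mid z_i\geq1\}$. Every summand of $\lambda_F(1,z)$ is then nonpositive, and the summand $-y$ equals $-1$. For (4), note that $\lambda_F(1,z)\geq\xi_F(1,z)=|F\triangle T|-1$.
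\end{proof}

Set $n:=m2^t$, and let
\[
\Phi\colon(\ZZ\times\ZZ^t)^m\longrightarrow\ZZ^n,\qquad
(y^{(p)},z^{(p)})_{p\in[m]}\longmapsto\big(\lambda_F(y^{(p)},z^{(p)})\big)_{p\in[m],\,F\subseteq[t]}.
\]
For $h\in\ZZ$, let $L_h$ be the image under $\Phi$ of the set where $y^{(1)}+\dots+y^{(m)}=h$. By Lemma~\ref{lem:forms}(2), $\Phi$ is a split injection. Thus $L_0$ is a direct summand of $\ZZ^n$ of rank $c=m(t+1)-1$. By Lemma~\ref{lem:forms}(1), the coordinates of any vector in $L_h$ add up to $kh$. We can therefore extend $(1,\dots,1)$ to a basis of the lattice orthogonal to $L_0$. Let $A_{t,m}$ be the matrix that has this basis as its rows. It maps $\ZZ^n$ onto $\ZZ^{d+1}$ with kernel $L_0$, where $d=n-c-1=m(2^t-t-1)$.

\begin{lemma}\label{lem:distinct}
The columns of $A_{t,m}$ are distinct.
\end{lemma}
\begin{proof}
Otherwise $L_0$ contains a difference of two standard basis vectors. In each of its $m$ blocks, the sum of the coordinates is $ky^{(p)}$ and lies in $\{0,\pm1\}$, so $y^{(p)}=0$. The entries $\lambda_F(0,z^{(p)})$ with $|F|\geq2$ all have the same parity, and there are at least four of them. Hence they all vanish. Taking differences gives $z^{(p)}=0$ for every $p$, a contradiction.
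\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Let $A:=A_{t,m}$, so that $X_A$ is nondegenerate by Lemma~\ref{lem:distinct}. The coset $L_1$ is the set of integer solutions of $Au=b$ for some $b\in\ZZ^{d+1}$ with first coordinate $k$.

If a vector of $L_1$ were nonnegative, then all $y^{(p)}$ would be nonnegative by Lemma~\ref{lem:forms}(1). One of them would equal $1$, contradicting Lemma~\ref{lem:forms}(3). Thus $b\notin\NN A$. On the other hand, given $p\in[m]$ and $T\subseteq[t]$, let $y^{(p)}=1$, let $z^{(p)}$ be the indicator vector of $T$, and set the other blocks to zero. By Lemma~\ref{lem:forms}(4), the resulting vector of $L_1$ is nonnegative outside the position $(p,T)$. Hence $b\in\NN A+\ZZ a_j$ for every $j$. It follows that $\chi^b\in\widetilde R_A\setminus R_A$, so $X_A$ is not $k$-normal.

Finally, $t+1\leq2^{t-1}$ for $t\geq3$. This gives
\[
\frac d{c-1}>\frac{2^t-t-1}{t+1}\geq\frac{2^{t-1}}{t+1}
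\qquad\text{and}\qquad
k+1\leq2^{t-1}(t-1),
\]
so $d>(k+1)(c-1)/t^2$. The last statement follows because $k+1\geq2^t$.
\end{proof}

For $m=1$, these varieties have $d=2^c-c-1$. Thus \eqref{eqn:PS} is optimal for $i=1$, and the normality of $X_A$ cannot be omitted from Theorem~\ref{thm:normal}, even if one only asks for $k$-normality for all $k$.

\begin{cor}\label{cor:cones}
For all $i\geq2$ and $j\geq0$, there is a nondegenerate toric variety $X$ of some dimension $d$ and codimension $c\geq2$ such that $(i+j)(c-1)<d$ and $H^i(\cI_X(j))\neq0$.
\end{cor}
\begin{proof}
Choose $t$ so large that $2^t-t-1>(i+j)(t-1)$ and $k\geq i+j-1$, where $k$ is as in Theorem~\ref{thm:examples}. Let $R:=R_{A_{t,1}}$, and let $X$ be the cone with coordinate ring $R':=R\otimes_\kk\kk[w_1,\dots,w_{i-1}]$. It is toric and nondegenerate, of codimension $t$ and dimension greater than $2^t-t-1$. If $\fm'$ denotes the graded maximal ideal of $R'$, the K\"unneth formula gives
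\[
H^i_{\fm'}(R')\cong H^1_\fm(R)\otimes_\kk H^{i-1}_{\langle w_1,\dots,w_{i-1}\rangle}(\kk[w_1,\dots,w_{i-1}]).
\]
The first factor is nonzero in degree $k$. The second is nonzero in every degree at most $-(i-1)$, and in particular in degree $j-k$. Hence $H^i_{\fm'}(R')_j\neq0$, and we conclude by \eqref{eqn:comparison}.
\end{proof}

\end{document}
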